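\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.4ex,itemsep=0ex,parsep=0.4ex}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rtw}{rtw}
\DeclareMathOperator{\dist}{dist}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\meets}[1]{\langle #1\rangle}
\newcommand{\header}[1]{\smallskip\noindent\textbf{\textit{#1}:}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\title{\bf String Graphs: Optimal Row Treewidth and\\ Product Structure with Treewidth 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every string graph with maximum degree $\Delta$ in a surface of Euler genus $g$ has row treewidth $O((g+1)\Delta)$, which is optimal. Karol recently gave a doubly exponential bound and conjectured a polynomial one. We also show that these graphs are contained in $H\boxtimes P\boxtimes K_c$, where $H$ has treewidth at most $3$, $P$ is a path, and $c=O(\Delta^2+g\Delta)$. If $H$ may have treewidth $t\ge3$, then $\Delta^2$ improves to $\Delta^{1+1/(t-2)}$, and it cannot be improved beyond $\Delta^{1+1/(t-1)}$. Treewidth $2$ is impossible for every $c$, even for planar graphs with maximum degree $3$. This confirms a conjecture of Dujmovi\'c, Hickingbotham, Morin and Wood. Our method also gives the optimal bound $O(k)$ on the row treewidth of $k$-planar graphs.
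\end{abstract}

\section{Introduction}

A \defn{string graph} in a surface $\Sigma$ is the intersection graph of finitely many curves in $\Sigma$. Much has recently been learnt about their large-scale structure. String graphs in the plane with $m$ edges have balanced separators of size $O(\sqrt m)$; see Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak~\cite{DRSW}, who repair an earlier proof of Lee. They are also quasi-isometric to planar graphs, by work of Davies~\cite{Davies} and of Chang, Conroy, Tan and Zheng~\cite{CCTZ}. This paper asks how the product structure of a string graph depends on its maximum degree and on the surface.

\subsection{Row Treewidth}

A graph is \defn{contained} in another if it is isomorphic to a subgraph of it. Throughout, $P$ denotes a path and $\boxtimes$ the strong product. The \defn{row treewidth} $\rtw(G)$ is the least $t$ such that $G$ is contained in some $H\boxtimes P$ with $\tw(H)\le t$~\cite{BDJMW}. Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} proved that this parameter is bounded on planar graphs.

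Extending results for curves with boundedly many crossings~\cite{DMW,HW}, Karol~\cite{Karol} proved that string graphs with maximum degree $\Delta$ in a surface of Euler genus $g$ have row treewidth at most $f(\Delta,g)$. The function $f$ is doubly exponential in $\Delta$, and $2^{O(\Delta)}$ in the plane. Karol conjectured that $f$ can be a polynomial, and proved this for convex sets in the plane. (In the plane, a polynomial of very large degree can be extracted from~\cite{Davies}, by viewing the graph as a subgraph of a bounded power of a planar graph and applying~\cite{HW}.) We prove the conjecture with the best possible polynomial.

\begin{thm}\label{thm:rtw}
Every string graph $G$ with maximum degree at most $\Delta\ge1$ in a surface of Euler genus $g$ satisfies $\rtw(G)<8(g+9)\Delta$.
\end{thm}

Theorem~\ref{thm:rtw} is tight up to a constant factor in both parameters at once. Indeed, for all $g\ge0$ and $\Delta\ge8$ there are string graphs in Euler genus $g$, with at most $\Delta$ crossings on each curve, whose layered treewidth is $\Omega((g+1)\Delta)$ \cite[Proposition~22]{DJMNW}. Layered treewidth is at most row treewidth plus one~\cite{BDJMW}.

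\subsection{Making the Treewidth Constant}

Planar graphs are contained in $H\boxtimes P\boxtimes K_3$ with $\tw(H)\le3$~\cite{DJMMUW}. This form is the most useful in applications, where the dependence on $\tw(H)$ is often exponential. Theorems in which $\tw(H)$ is an absolute constant are known for powers of bounded-degree planar graphs and for $k$-planar graphs~\cite{DHSW}, with a large constant. They are also known for bounded-degree graphs excluding a minor~\cite{DHMW}, with constant $3$. We prove the following for string graphs.

\begin{thm}\label{thm:tradeoff}
For every integer $t\ge3$, every string graph with maximum degree at most $\Delta\ge1$ in a surface of Euler genus $g$ is contained in $H\boxtimes P\boxtimes K_c$, where $\tw(H)\le t$ and
\[c=O\bigl(\Delta^{1+1/(t-2)}+g\Delta\bigr).\]
The implied constant is absolute.
\end{thm}

So $c=O(\Delta^2+g\Delta)$ for $t=3$, and $c=O((g+1)\Delta)$ for $t=3+\lceil\log_2\Delta\rceil$.

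Theorem~\ref{thm:tradeoff} raises two questions. The first is whether $t=2$ is possible. Dujmovi\'c, Joret, Micek, Morin and Wood~\cite{DJMMW} ruled out $t=1$ for planar graphs with maximum degree $5$. Dujmovi\'c, Hickingbotham, Morin and Wood~\cite{DHMW} conjectured that $t=2$ fails for planar graphs with maximum degree $3$. We prove their conjecture. Since planar graphs are string graphs, the condition $t\ge3$ is needed for every $\Delta\ge3$.

\begin{thm}\label{thm:two}
For every $c\ge1$ there is a connected planar graph with maximum degree $3$ that is not contained in $H\boxtimes P\boxtimes K_c$ for any graph $H$ with $\tw(H)\le2$ and any path $P$.
\end{thm}

The second question is whether constant $t$ is compatible with $c=O((g+1)\Delta)$. This would be the natural common strengthening of Theorems~\ref{thm:rtw} and~\ref{thm:tradeoff}. It is false, and the exponent in Theorem~\ref{thm:tradeoff} is optimal up to shifting $t$ by one.

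\begin{thm}\label{thm:clique}
For every $t\ge3$ and all sufficiently large $\Delta$, there is a string graph $G$ in the plane with maximum degree at most $\Delta$ such that if $G$ is contained in $H\boxtimes P\boxtimes K_c$ with $\tw(H)\le t$, then $c=\Omega_t(\Delta^{1+1/(t-1)})$.
\end{thm}

\subsection{Shallow Minors and Outerstring Graphs}

The proof of Theorem~\ref{thm:rtw} applies more widely. Following Hendrey, Karol and Wood~\cite{HKW}, a \defn{weak $r$-shallow minor} of a graph $Y$ is a minor with a model in which each branch set lies in a ball of radius $r$ in $Y$. A graph is \defn{$(g,k)$-planar} if it can be drawn in a surface of Euler genus at most $g$ with at most $k$ crossings on each edge.

\begin{thm}\label{thm:shallow}
If $X$ has Euler genus at most $g$ and $G$ is a weak $r$-shallow minor of $X\boxtimes K_c$, then $\rtw(G)<\bigl(2g(6r+1)+12(8r+1)\bigr)c$. In particular, $(g,k)$-planar graphs have row treewidth $O((g+1)(k+1))$.
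\end{thm}

The bound for weak shallow minors in~\cite{HKW} is exponential in $r$, and the bound for $k$-planar graphs in~\cite{HW} is $O(k^5)$. The bound for $(g,k)$-planar graphs is tight, already for layered treewidth~\cite{DEW}.

A string graph is \defn{$(g,q)$-outerstring} if it has a representation in a surface of Euler genus $g$ in which the curves avoid the interiors of $q$ disjoint disks, and each curve has an endpoint on one of the disks. The next result improves the bound $O((g+1)q\Delta^2)$ of~\cite{Karol}.

\begin{thm}\label{thm:outer}
Every $(g,q)$-outerstring graph with maximum degree at most $\Delta$ has treewidth less than $(2g+4q+20)(\Delta+1)$.
\end{thm}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tame} develops our main tool, and Section~\ref{sec:proofs} derives all the upper bounds from it. Sections~\ref{sec:two} and~\ref{sec:clique} prove Theorems~\ref{thm:two} and~\ref{thm:clique}.

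\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For a vertex set $S$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$. A vertex set is \defn{connected} if it is non-empty and induces a connected subgraph; we identify components with their vertex sets. Two sets \defn{touch} if they intersect or an edge joins them. We write $[b]:=\{1,\dots,b\}$.

A \defn{layering} of $G$ is an ordered partition of $V(G)$ into layers such that the ends of each edge lie in equal or consecutive layers. Given a layering, the \defn{layered width} of a vertex set is the largest number of its vertices in one layer. The \defn{quotient} of a partition of $V(G)$ is obtained by identifying each part to a vertex. A \defn{$(t,c)$-partition} of $G$ is a layering together with a partition whose parts have layered width at most $c$ and whose quotient has treewidth at most $t$. A graph has a $(t,c)$-partition if and only if it is contained in some $H\boxtimes P\boxtimes K_c$ with $\tw(H)\le t$~\cite{DJMMUW}. For the upper bounds on product structure we may therefore treat each component separately.

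A \defn{representation} of $G$ in a graph $X$ is a family $(R_v:v\in V(G))$ of connected subsets of $V(X)$, called \defn{regions}, such that $R_u$ and $R_v$ touch whenever $uv\in E(G)$. It is \defn{exact} if the regions cover $V(X)$ and distinct $u,v$ are adjacent precisely when $R_u\cap R_v\ne\emptyset$.

A string graph in a surface can be represented by curves with finitely many crossings~\cite{KGK,Karol}. Placing a vertex at each crossing and each endpoint gives an exact representation in a graph embedded in that surface. Conversely, tracing a curve around each region shows that a graph with an exact representation in a planar graph is a string graph in the plane.

The following lemma is standard.

\begin{lem}\label{lem:helly}
Let $J$ be a graph with $\tw(J)\le3$, and let $\mathcal F$ be a family of connected subsets of $V(J)$ with no $k+1$ pairwise disjoint members. Then some set $Q$ of at most $8k$ vertices meets every member of $\mathcal F$, and each component of $J-Q$ has at most $8$ neighbours in $Q$.
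\end{lem}

\begin{proof}
Take a tree decomposition of width at most $3$, indexed by a rooted tree $T$. The bags meeting a connected set form a subtree of $T$. No $k+1$ of the subtrees given by $\mathcal F$ are pairwise disjoint, so some set of at most $k$ nodes meets them all. Its closure $M$ under lowest common ancestors has at most $2k$ nodes, and each component of $T-M$ is adjacent to at most two nodes of $M$. Let $Q$ be the union of the bags of $M$. The subtree given by a component of $J-Q$ lies in one component of $T-M$. So the neighbours of that component lie in at most two bags.
\end{proof}

\section{Tame Representations}\label{sec:tame}

Our tool is a variant of the tripod decomposition of~\cite{DJMMUW}, which builds on work of Pilipczuk and Siebertz~\cite{PS}. There, each leg of a tripod follows a shortest path towards a root until it reaches an earlier tripod. Here a leg abandons this path as soon as it comes near a curve that meets an earlier tripod, and follows that curve instead. As a result, each tripod meets only $O(\Delta)$ such curves in total, however long it is. Keeping new pieces away from old ones is also a theme of~\cite{CCLMST,DHSW}, and neighbourhoods of shortest paths are used to separate string graphs in~\cite{GGJKK}.

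Fix a layering of $G$, a representation of $G$ in a connected graph $X$, and a \defn{root} $z\in V(X)$. For $Z\subseteq V(X)$, let
\[\meets Z:=\{v\in V(G):R_v\cap Z\ne\emptyset\}.\]
Suppose that $z\in Z$ and $p\in V(X)\setminus Z$. An \defn{$(a,a')$-leg from $p$ to $Z$} is a connected set $\Lambda\subseteq V(X)\setminus Z$ that contains $p$ and has a neighbour in $Z$, such that
\[\meets\Lambda\text{ has layered width at most }a\qquad\text{and}\qquad|\meets\Lambda\cap\meets Z|\le a'.\]
The representation is \defn{$(a,a')$-tame} if such a leg exists for all $Z$ and $p$, and $\meets{\{z\}}$ has layered width at most $a$.

\begin{lem}\label{lem:strings}
Let $G$ be connected with maximum degree at most $\Delta\ge1$. Every exact representation of $G$ is $(4\Delta,2\Delta)$-tame for some layering and root.
\end{lem}

\begin{proof}
Layer $G$ by distance from a vertex $v^*$, and choose $z\in R_{v^*}$. Then $|\meets{\{z\}}|\le\Delta+1$.

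Given $Z$ and $p$, choose $v_0$ with $p\in R_{v_0}$, and a shortest path $v_0,v_1,\dots$ from $v_0$ to $v^*$. Since $v^*\in\meets Z$, there is a least $j$ such that $N[v_j]$ contains a vertex $w\in\meets Z$. Put $W:=\{v_0,\dots,v_j,w\}$. The set $R:=\bigcup_{v\in W}R_v$ is connected, contains $p$, and meets $Z$. Let $\Lambda$ be the component of $X[R\setminus Z]$ containing $p$. Then $\Lambda$ has a neighbour in $Z$, and $\meets\Lambda\subseteq\bigcup_{v\in W}N[v]$ by exactness.

If $|W|=1$ then $|\meets\Lambda|\le\Delta+1\le2\Delta$, and we are done. Otherwise, since $W$ is connected, $\meets\Lambda\subseteq\bigcup_{v\in W}N(v)$. Each layer meets at most three of the sets $N(v_i)$, so $\meets\Lambda$ has layered width at most $4\Delta$. By the choice of $j$, we have $\meets\Lambda\cap\meets Z\subseteq N[v_j]\cup N[w]$. This set has at most $2\Delta$ vertices, since $v_j$ and $w$ are equal or adjacent.
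\end{proof}

For the rest of this section, the representation is $(a,a')$-tame and $X$ has Euler genus at most $g$. We first reduce to the plane.

\begin{lem}\label{lem:cut}
There is a connected set $T_0\subseteq V(X)$ containing $z$ such that $X/T_0$ is planar and $\meets{T_0}$ has layered width at most $(2g+1)a$.
\end{lem}

\begin{proof}
We may assume that $X$ has Euler genus exactly $g$, so it has a cellular embedding in a surface $\Sigma$ of Euler genus $g$. For each $p\ne z$, take a leg from $p$ to $\{z\}$ and a $p$--$z$ path $P_p$ within this leg and $z$. Let $P_z$ be trivial. Each edge $pq$ gives a closed walk $P_p+pq+P_q$. Modulo $2$, every cycle of $X$ is the sum of the walks given by its edges. Hence $g$ of these walks form a basis of $H_1(\Sigma;\mathbb Z_2)$. Let $Y$ be their union together with $z$, and put $T_0:=V(Y)$. Then $T_0\setminus\{z\}$ is covered by $2g$ legs, which gives the bound on the layered width.

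Let $Y'$ consist of a spanning tree of $Y$ and $g$ further edges of $Y$ whose fundamental cycles form a basis of $H_1(\Sigma;\mathbb Z_2)$. No non-empty element of the cycle space of $Y'$ is null-homologous, so $Y'$ has only one face. This face has Euler characteristic $(2-g)-(1-g)=1$, so it is an open disk. Collapsing $Y'$ to a point therefore turns $\Sigma$ into a sphere in which $X/T_0$ is embedded.
\end{proof}

\begin{lem}\label{lem:host}
There is a planar graph $J$ with $\tw(J)\le3$ and vertices $x_0,x_1,\dots$, and a representation $(S_v:v\in V(G))$ of $G$ in $J$, such that the sets $V_x:=\{v:x\in S_v\}$ satisfy:
\begin{enumerate}[(i)]
\item $V_{x_0}$ has layered width at most $(2g+1)a$, and every other $V_x$ has layered width at most $3a$;
\item $|V_{x_i}\cap(V_{x_0}\cup\dots\cup V_{x_{i-1}})|\le3a'$ for all $i\ge1$;
\item $S_u\cap S_v\neq\emptyset$ whenever $R_u\cap R_v\neq\emptyset$.
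\end{enumerate}
\end{lem}

\begin{proof}
We maintain a plane graph $Y$, a subgraph $J$ of $Y$ that is a plane $3$-tree, and disjoint sets $T_x\subseteq V(X)$ for $x\in V(J)$, with union $Z$. The invariant is that $V(Y)\setminus V(J)=V(X)\setminus Z$, and that identifying each $T_x$ to the vertex $x$ turns $X$ into a subgraph of $Y$.

To start, embed $X/T_0$ in the plane, where $T_0$ is given by Lemma~\ref{lem:cut}, and call the contracted vertex $x_0$. Add a triangle $J=x_0x_1x_2$ with two new vertices. Put $T_{x_0}:=T_0$ and $T_{x_1}:=T_{x_2}:=\emptyset$.

Suppose that a face $f$ of $J$ contains a vertex of $Y$. Add edges to make $Y$ a triangulation. For each vertex $p$ inside $f$, take a leg $\Lambda_p$ from $p$ to $Z$. It lies inside $f$, so it has a neighbour in $T_x$ for some corner $x$ of $f$. Colour $p$ with such an $x$, and colour each corner with itself. By Sperner's lemma, some face of $Y$ inside $f$ has all three colours. This face is not $f$, so at least one of its vertices lies inside $f$. Let $T$ be the union of the legs of those of its vertices that lie inside $f$.

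In $Y$, the set $T$ is connected and adjacent to all three corners of $f$. Contract $T$ to the next vertex $x_i$, put $T_{x_i}:=T$, and add $x_i$ and its edges to the three corners to $J$. The invariant is preserved. Since $T$ is a union of at most three legs to $Z$, the set $\meets T$ has layered width at most $3a$, and $|\meets T\cap\meets Z|\le3a'$.

Eventually $Z=V(X)$. At that point $Y=J$, because $J$ is a triangulation. Put $S_v:=\{x:R_v\cap T_x\ne\emptyset\}$, so that $V_x=\meets{T_x}$. Identifying vertices preserves connected sets, touching and intersection, so all the conclusions hold.
\end{proof}

\begin{lem}\label{lem:columns}
With respect to the fixed layering, $G$ has a $(t,1)$-partition with $t<2ga+12(a+a')$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:host}. Give each $v\in V(G)$ a label $(x,i)$, where $x$ is the first vertex of $J$ in $S_v$, and vertices in the same layer get distinct labels. By (i), we can take $i\le(2g+1)a$ if $x=x_0$ and $i\le3a$ otherwise. Partition $V(G)$ by labels, and let $H$ be the quotient. Each part has layered width $1$.

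For $y\in V(J)$, let $M_y$ be the set of labels of vertices in $V_y$. Then $|M_{x_0}|\le(2g+1)a$. For $y\ne x_0$, at most $3a$ labels have first coordinate $y$, and (ii) shows that $M_y$ has at most $3a'$ other labels.

The set of $y$ such that $(x,i)\in M_y$ is the union of the sets $S_v$ over all $v$ labelled $(x,i)$. It is connected, since these sets all contain $x$. For adjacent labels, the corresponding unions touch. Hence replacing each $y$ by $M_y$ in a tree decomposition of $J$ of width at most $3$ gives a tree decomposition of $H$. Its bags have size at most $12(a+a')$ or at most $(2g+1)a+9(a+a')$.
\end{proof}

\section{Proofs of the Upper Bounds}\label{sec:proofs}

\subsection{Row Treewidth}

\begin{proof}[Proof of Theorem~\ref{thm:rtw}]
By Lemmas~\ref{lem:strings} and~\ref{lem:columns}, $\rtw(G)<2g\cdot4\Delta+12\cdot6\Delta=8(g+9)\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shallow}]
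We may assume that $G$ and $X$ are connected. Project the branch sets to $X$. This gives a representation in which each vertex of $X$ lies in at most $c$ regions, and each $R_v$ lies within distance $r$ of some $o_v\in V(X)$. Choose any root $z$, and put $v$ in layer $\lfloor\dist_X(z,o_v)/(2r+1)\rfloor$. This is a layering, since $\dist_X(o_u,o_v)\le2r+1$ for $uv\in E(G)$. On the regions of any one layer, the distance to $z$ takes at most $4r+1$ values.

Given $Z$ and $p$, let $p_0,p_1,\dots$ be a shortest path from $p$ to $z$, and let $j$ be least with $\dist_X(p_j,Z)\le2r$. Let $\Lambda$ consist of $p_0,\dots,p_{j-1}$ and the at most $2r$ vertices outside $Z$ on a shortest path from $p_j$ to $Z$. A region that meets $Z$ avoids $p_0,\dots,p_{j-1}$. So $\Lambda$ is a $((6r+1)c,2rc)$-leg, and Lemma~\ref{lem:columns} gives the first statement.

For a $(g,k)$-planar graph $G$, obtain $X$ by placing a vertex at each crossing of a drawing in which no three edges cross at a point. Orient the edges of $G$ arbitrarily. Let the branch set of $v$ consist of $v$ and the crossings on the edges leaving $v$, where the two edges at a crossing use different copies of it. Thus $G$ is a weak $k$-shallow minor of $X\boxtimes K_2$.
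\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Take the exact representation given by the curves, and add a root $z$ adjacent to all endpoints on the disks. The resulting graph $X$ is connected. It has Euler genus at most $g+2(q-1)$, since it arises by placing a vertex in each disk and identifying these vertices. Put all of $G$ in one layer. Given $Z$ and $p$, choose $v$ with $p\in R_v$. The component of $X[R_v\setminus Z]$ containing $p$ has a neighbour in $Z$, so it is a $(\Delta+1,\Delta+1)$-leg. Apply Lemma~\ref{lem:columns}. The parts are singletons, so the quotient is $G$.
\end{proof}

\subsection{Constant Treewidth}

The proof of Theorem~\ref{thm:tradeoff} combines Lemma~\ref{lem:host} with two known ideas. One is to hit all connected sets adjacent to three given parts, as Illingworth, Scott and Wood~\cite{ISW} do. The other is to absorb the neighbours of a small set into the next part, as in the tree-partition theorem~\cite{DO}. We delay the absorption for several steps, splitting the set of neighbours at each one.

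\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Assume that $G$ is connected. Put $s:=t-2$ and $b:=\Delta^{1/s}$. Apply Lemmas~\ref{lem:strings} and~\ref{lem:host}. Then $S_u\cap S_v\neq\emptyset$ for each $uv\in E(G)$, each $V_x$ with $x\ne x_0$ has layered width at most $12\Delta$, and
\begin{equation}\label{eq:pair}
|V_x\cap V_y|\le6\Delta\quad\text{for all distinct }x,y\in V(J).
\end{equation}

We create the parts recursively, allowing empty parts. A \defn{task} consists of
\begin{itemize}
\item a set $C\subseteq V(J)\setminus\{x_0\}$, and a set $U$ of vertices $v$ of $G$ that are not yet in a part and have $S_v\subseteq C$;
\item three \defn{active} parts $A_1,A_2,A_3$ and $s-1$ \defn{retired} parts $D_1,\dots,D_{s-1}$;
\item disjoint sets $Y_1,Y_2,Y_3\subseteq V(J)\setminus C$, each of size at most $8$, with union $Y$.
\end{itemize}
We require the following.
\begin{enumerate}[(T1)]
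\item $N_J(C)\subseteq Y$.
\item $N_G(U)$ is covered by the active and retired parts.
\item For each $i$, at most $\Delta$ vertices $v\in A_i\cap N_G(U)$ have $S_v\cap Y_i=\emptyset$.
\item $\sum_{j=1}^{s-1}b^j\,|N_G(D_j)\cap U|\le\Delta^2$.
\end{enumerate}
The first task has $A_1=V_{x_0}$, $Y_1=\{x_0\}$, $C=V(J)\setminus\{x_0\}$ and $U=V(G)\setminus A_1$, with all other sets empty. A task with $U\ne\emptyset$ is processed as follows.

\header{Separating} Consider the connected subsets of $C$ with a neighbour in each of $Y_1,Y_2,Y_3$. At most $2\cdot8^3$ of them are pairwise disjoint. Otherwise three disjoint ones are adjacent to the same three vertices, giving a $K_{3,3}$ minor in $J$. By Lemma~\ref{lem:helly} applied to $J[C]$, some $Q_0\subseteq C$ with $|Q_0|\le2^{13}$ meets them all. For each component $C'$ of $J[C\setminus Q_0]$, fix an index $i(C')$ such that $C'$ has no neighbour in $Y_{i(C')}$.

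Let $F_0$ be the set of $v\in U$ such that, for some such component $C'$, we have $S_v\subseteq C'$ and $v$ has a neighbour $w\in A_{i(C')}$. Consider such a $w$ that is not among the at most $3\Delta$ exceptions in (T3). The connected set $S_w$ meets $C'$ and contains some $y\in Y_{i(C')}$. So it also contains some $y'\in N_J(C')\subseteq Y\cup Q_0$, and $y'\ne y$. By~\eqref{eq:pair}, there are at most $24(24+2^{13})\cdot6\Delta$ such vertices $w$. Hence $|F_0|\le K\Delta^2$ for an absolute constant $K$.

\header{Splitting} For $j\in[s-1]$, put $F_j:=N_G(D_j)\cap U$. Define the \defn{weight} of a set $W\subseteq C$ to be
\[\sum_{j=0}^{s-1}b^j\,|\{v\in F_j:S_v\subseteq W\}|.\]
By (T4), $C$ has weight at most $(K+1)\Delta^2$. So fewer than $(K+1)b$ disjoint sets have weight greater than $\Delta^2/b$. Apply Lemma~\ref{lem:helly} in $J[C]$ to the connected sets of weight greater than $\Delta^2/b$, the singletons of $Q_0$, and one further singleton. We obtain a non-empty set $Q$ with $Q_0\subseteq Q\subseteq C$ and $|Q|=O(b)$. Each component of $J[C\setminus Q]$ has weight at most $\Delta^2/b$ and at most $8$ neighbours in $Q$.

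\header{Absorbing} Create the part
\[B:=F_{s-1}\cup\{v\in U:S_v\cap Q\ne\emptyset\}.\]
Since $|F_{s-1}|\le(K+1)\Delta^2/b^{s-1}=(K+1)b\Delta$, the layered width of $B$ is $O(b\Delta)$.

\header{Recursing} Let $C''$ be a component of $J[C\setminus Q]$. It lies in a component $C'$ of $J[C\setminus Q_0]$; put $i:=i(C')$. Form a child task with the sets $C''$ and $U'':=\{v\in U\setminus B:S_v\subseteq C''\}$. Replace $A_i$ by $B$, and replace $Y_i$ by $N_J(C'')\cap Q$. The new retired parts are the first $s-1$ terms of the list $A_i,D_1,\dots,D_{s-1}$. The sets $U''$ partition $U\setminus B$, and no edge joins two of them.

We check the four requirements for the child task. (T1) holds by the choice of $i$. The neighbours in $U''$ of the successive terms of $A_i,D_1,\dots,D_{s-1}$ lie in $F_0,F_1,\dots,F_{s-1}$ respectively. Since $F_{s-1}\subseteq B$, the last term has no neighbour in $U''$, which gives (T2). The sum in (T4) is at most $b$ times the weight of $C''$, so (T4) holds.

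(T3) is inherited by the two unchanged active parts. Now let $v\in B\cap N_G(U'')$, and suppose that $S_v$ avoids $N_J(C'')\cap Q$. The set $S_v$ is connected, lies in $C$ and meets $C''$, so $S_v\subseteq C''$. Hence $v\in F_{s-1}$. By the weight bound, there are at most $(\Delta^2/b)/b^{s-1}=\Delta$ such vertices, which gives (T3) for $B$.

The process ends, because $C$ shrinks at each step. To each task assign the bag consisting of its active parts, its retired parts, and the part it creates (if any). A part that is dropped never returns, so the bags containing a given part form a subtree. By (T2), adjacent parts share a bag. Thus the quotient has a tree decomposition with bags of size at most $s+3=t+1$. The part $V_{x_0}$ has layered width at most $4(2g+1)\Delta$, and every other part has layered width $O(b\Delta)$.
\end{proof}

\section{Treewidth 3 is Necessary}\label{sec:two}

This section proves Theorem~\ref{thm:two}. We use two ideas from~\cite{DJMMW}: binary trees with a path along each level, and the fact that a separator of small layered width cannot be pushed far down a binary tree. We attach trees to both sides of a long grid. The trees on each side force one part to remain adjacent to a shrinking connected set, and the next part to be removed is then a third such part.

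\subsection{The Construction}

Put $\kappa:=288c$ and $N:=2\kappa+2$. Choose $d_0\ge1$ with $\sum_{d\ge d_0}36c(d+1)2^{-d}<\frac12$, and put $\rho:=12d_0+35$. Define $K_{\rho+1}:=1$ and $K_i:=(\kappa+1)K_{i+1}+\kappa$ for $i\in[\rho]$. Put $e:=2K_1+\lceil\log_2(2\kappa+1)\rceil$. Let $h_{\rho+1}:=0$, and for $j=\rho,\dots,1$ choose $h_j$ so large that
\begin{equation}\label{eq:h}
2^{h_j/2}>36c(h_j+d_0+1)\qquad\text{and}\qquad\lfloor h_j/2\rfloor\ge h_{j+1}+(\kappa+2)e.
\end{equation}
Put $h:=h_1$, and let $D$ be sufficiently large in terms of all these numbers.

Place $N$ \defn{bands} side by side. Each band is a grid with $D$ columns and $N2^{h+D}$ rows. It is divided from top to bottom into $N$ \defn{cells}, and each cell is divided into $2^h$ \defn{blocks} of $2^D$ consecutive rows. The \defn{front} of the $j$th cell of the $i$th band is its right side if $i+j$ is even, and its left side otherwise. The other side is its \defn{back}. Two cells in adjacent bands whose fronts face each other are \defn{linked}. Make the following additions, drawing all trees without crossings.
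\begin{itemize}
\item For each block, add a complete binary tree of height $D$ whose leaves are the front ends of its rows. The root is the \defn{pin} of the block. Identify the pins of corresponding blocks in linked cells.
\item For each cell, add a complete binary tree of height $D+h$ whose leaves are the back ends of its rows, and join consecutive vertices on each level. This is the \defn{back tree} of the cell.
\item In each of the $N+1$ gaps between or beside the bands, add a path that starts at a new vertex above the bands and visits the pins in that gap from top to bottom. Join the $N+1$ new vertices by a path, from left to right.
\end{itemize}
The resulting graph $F$ is connected and planar, with maximum degree at most $6$. Its radius is at most $3D+h+N(2^h+1)<4D$. The $2^\ell$ blocks below a vertex at height $D+\ell$ in a back tree form a \defn{dyadic interval of order $\ell$}, and that vertex is its \defn{root}.

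Obtain $G$ by replacing each $v\in V(F)$ by a path $[v]$ with one vertex for each edge at $v$, in their cyclic order. Then $G$ is connected and planar, with maximum degree $3$. For $W\subseteq V(F)$, put $[W]:=\bigcup_{v\in W}[v]$. If $\dist_F(u,v)\le r$, then each vertex of $[u]$ is within distance $6r+5$ of each vertex of $[v]$.

Suppose for contradiction that $G$ has a $(2,c)$-partition.

\subsection{Territories}

Root a tree decomposition of the quotient of width at most $2$. Order the parts $B_1,B_2,\dots$ by increasing depth of the highest bag containing them. A \defn{territory} is a component of $G-(B_1\cup\dots\cup B_i)$ for some $i\ge0$.

Let $C$ be a territory, and let $B_C$ be the first part that meets $C$. The parts meeting $N(C)$ precede all parts meeting $C$. Since $C$ is connected, they all lie in the highest bag containing $B_C$. So at most two parts meet $N(C)$. It follows that
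\begin{equation}\label{eq:three}
\begin{minipage}{0.85\textwidth}
there are no territories $C''\subseteq C'\subseteq C$ such that $N(C'')$ meets each of the sets $V(G)\setminus C$, $C\setminus C'$ and $C'$,
\end{minipage}
\end{equation}
since such neighbours would lie in three distinct parts. Put $S_C:=N(C)\cup(B_C\cap C)$. The components of $G-S_C$ that meet $C$ are territories, called the \defn{children} of $C$.

A set $S\subseteq V(G)$ is \defn{thin} if it lies in the union of three parts; so $N(C)$ and $S_C$ are thin. Let $\overline S:=\{v\in V(F):[v]\cap S\ne\emptyset\}$. A ball of radius $6r+5$ in $G$ meets at most $12r+11$ layers. Hence, if $S$ is thin, then
\begin{equation}\label{eq:ball}
\text{each ball of radius $r$ in $F$ contains at most $36c(r+1)$ vertices of }\overline S.
\end{equation}
In particular, $|\overline S|\le144cD$.

A set $Z\subseteq V(G)$ \defn{owns} a block if $[W]\subseteq Z$ for some column $W$ of the block. It owns a set of blocks if it owns each of them. Given a thin set $S$, a block is \defn{clean} if it has fewer than $D/2$ vertices in $\overline S$. At most $\kappa$ blocks are not clean.

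A clean block has a row and a column that avoid $\overline S$, and every row meets every column. So it is owned by exactly one component of $G-S$, called its \defn{home}. Two consecutive clean blocks in a band share a column that avoids $\overline S$, so they have the same home. Finally, suppose that $S=S_C$ and that $C$ owns a clean block. A row avoiding $\overline S$ meets the column owned by $C$, so the home of the block is a child of $C$.

\begin{claim}\label{cl:near}
Let $T$ be the tree joining a pin to a block, or the subtree of a back tree below the root of a dyadic interval. Let $S$ be thin, and let $Z$ be a component of $G-S$ that owns all blocks at the leaves of $T$. Then $[v]\subseteq Z$ for some vertex $v$ at depth $d_0$ in $T$.
\end{claim}

\begin{proof}
Take the path from the root of $T$ to a uniformly random leaf, and continue along the row of that leaf. By~\eqref{eq:ball} and the choice of $d_0$, the path meets $\overline S$ at depth at least $d_0$ in $T$ with probability less than $\frac12$. The row meets $\overline S$ with probability at most $144cD/2^D<\frac12$. So some such path avoids $\overline S$ from depth $d_0$ onwards. Its row meets a column $W$ with $[W]\subseteq Z$.
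\end{proof}

\subsection{The Front}

\begin{claim}\label{cl:split}
Some territory $C_0$ owns a cell $\sigma$ with the following property. For each block $\beta$ of $\sigma$, there is a vertex $v_\beta$ within distance $d_0$ of the pin of $\beta$ such that $[v_\beta]\cap C_0=\emptyset$.
\end{claim}

\begin{proof}
Let $C$ be a minimal territory that owns more than half of the $N^2$ cells; note that $V(G)$ is such a territory. Take $S=S_C$. Call a cell clean if all its blocks are clean; these blocks then have a common home. Call two cells adjacent if they are linked or consecutive in a band.

At least $N-\kappa$ bands consist of clean cells. Also, for some $j$, the $j$th and $(j+1)$th cells of every band are clean, and these $2N$ cells are connected under adjacency. So there is a connected family of more than $N^2/2$ clean cells. One of them is owned by $C$, so its home is a child $C_0$ of $C$. By minimality, not all of them have home $C_0$. Hence there are adjacent clean cells $\sigma$ and $\sigma'$ with homes $C_0$ and $Z\ne C_0$ respectively. These cells must be linked. Apply Claim~\ref{cl:near} to $Z$ and the trees joining the pins to the blocks of $\sigma'$.
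\end{proof}

From now on, all blocks are in $\sigma$.

\begin{claim}\label{cl:front}
There exist $j\in[\rho]$ and a territory $C$ owning a dyadic interval $I$ of order $h_j$, such that every territory $C'\subseteq C$ that owns a dyadic subinterval of $I$ of order $h_{j+1}$ has a neighbour outside $C$.
\end{claim}

\begin{proof}
Choose $w_\beta\in[v_\beta]$ for each block $\beta$. If a territory $C\subseteq C_0$ owns $\beta$, then $1\le\dist_G(w_\beta,C)\le\rho$, by Claim~\ref{cl:near} with $S=N(C)$. Let $j\in[\rho+1]$ be largest such that some territory $C\subseteq C_0$ owns a dyadic interval $I$ of order $h_j$ with $\dist_G(w_\beta,C)\ge j$ for all $\beta\in I$. The value $j=1$ qualifies, and $j\le\rho$.

Let $C'$ be as in the statement. By the maximality of $j$, some $\beta\in I$ has $\dist_G(w_\beta,C')\le j\le\dist_G(w_\beta,C)$. The penultimate vertex of a shortest path from $w_\beta$ to $C'$ therefore lies outside $C$.
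\end{proof}

\subsection{The Back}

Fix $j$, $C$ and $I$ from Claim~\ref{cl:front}, and put $\lambda:=\lfloor h_j/2\rfloor$. For each dyadic subinterval $I_1\subseteq I$ of order $\lambda$, consider its root together with the descendants of that root at height at least $D-d_0$. These sets are disjoint, there are at least $2^{h_j/2}$ of them, and they lie in a ball of radius $h_j+d_0$. By~\eqref{eq:h} and~\eqref{eq:ball}, one of them avoids $\overline{N(C)}$. Call it $R$, and fix the corresponding $I_1$.

The set $[R]$ is connected, avoids $N(C)$, and meets $C$ by Claim~\ref{cl:near}. So $[R]\subseteq C$. Write $\dist_R$ for distance in the subgraph of $G$ induced by $[R]$.

\begin{claim}\label{cl:back}
Some territory $C_1\subseteq C$ owns an interval of blocks in $I_1$ containing $K_1$ disjoint dyadic intervals of order at least $h_{j+1}$, with the following property. For each of these dyadic intervals $L$, there is a vertex $w_L\in[R]\setminus C_1$ such that $\dist_R(w_L,C')\le\rho$ for every territory $C'$ that owns $L$.
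\end{claim}

\begin{proof}
Let $C^*\subseteq C$ be a minimal territory that owns more than half of the blocks of $I_1$, and take $S=S_{C^*}$. The clean blocks of $I_1$ form at most $\kappa+1$ maximal intervals, called \defn{runs}. Each run has a single home. By~\eqref{eq:h} and the pigeonhole principle, there is an integer $a$ with $h_{j+1}\le a\le\lambda-e$ such that no run has length in $[2^a,2^{a+e})$. Call a run \defn{long} if its length is at least $2^{a+e}$, and put $a':=a+e-2K_1$. The number of blocks of $I_1$ outside long runs is at most $(2\kappa+1)2^a\le2^{a'}<|I_1|/2$.

Hence $C^*$ owns a block in a long run, and the home of this run is a child $C_1$ of $C^*$. By minimality, $C_1$ owns at most half of $I_1$, so some long run has a different home. Choose long runs $M$ and $M'$, with no long run between them, whose homes are $C_1$ and $Z\ne C_1$ respectively. At most $2^{a'}$ blocks lie between them. Number the blocks of each of these runs starting from the end nearer to the other run.

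Let $\ell$ be one of the $K_1$ numbers $a',a'+2,\dots,a+e-2$. Choose a dyadic interval $L$ of order $\ell$ among the blocks of $M$ numbered $2^\ell+1,\dots,3\cdot2^\ell$. The intervals $L$ for different $\ell$ are disjoint. Also choose a dyadic interval $L'$ of order $\ell$ among the first $2^{\ell+1}$ blocks of $M'$. Both $L$ and $L'$ lie in an interval of at most $6\cdot2^\ell$ blocks. So their roots are joined by a path of length at most $5$ along their level, and this path is in $R$.

By Claim~\ref{cl:near}, the root of $L'$ has a descendant $v$ at distance $d_0$ with $[v]\subseteq Z$. Choose $w_L\in[v]$. If a territory $C'$ owns $L$, then the root of $L$ likewise has a descendant $v'$ at distance $d_0$ with $[v']\subseteq C'$. Thus $\dist_R(w_L,C')\le6(2d_0+5)+5=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $i\in[\rho+1]$ be largest such that some territory $C'\subseteq C_1$ owns an interval of blocks containing $K_i$ of the intervals $L$ from Claim~\ref{cl:back}, each with $\dist_R(w_L,C')\ge i$. By that claim, $i=1$ qualifies and $i\le\rho$.

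Take $S=S_{C'}$. The blocks that are not clean meet at most $\kappa$ of these $K_i$ intervals, and they divide the surrounding interval into at most $\kappa+1$ runs. So one run contains at least $(K_i-\kappa)/(\kappa+1)=K_{i+1}$ of them. The home of this run is a child $C''$ of $C'$.

By the maximality of $i$, one of these intervals $L$ has $\dist_R(w_L,C'')\le i\le\dist_R(w_L,C')$. Hence $C''$ has a neighbour in $[R]\setminus C'\subseteq C\setminus C'$. By Claim~\ref{cl:front}, $C''$ has a neighbour outside $C$. Finally, $C''$ is a proper subset of the connected set $C'$, so it has a neighbour in $C'$. This contradicts~\eqref{eq:three}.
\end{proof}

\section{Superlinear Cliques are Necessary}\label{sec:clique}

To prove Theorem~\ref{thm:clique}, we force three parts to meet at one place, and then force further parts one at a time along a branch of a tree.

\begin{lem}\label{lem:triple}
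For every $c\ge1$ there is a plane triangulation $\Gamma$ with maximum degree at most $9$ such that, for every layering and every partition of $V(\Gamma)$ into parts of layered width at most $c$, some face has its vertices in three distinct parts.
\end{lem}

\begin{proof}
Embed the graph from Theorem~\ref{thm:two}. In each face, add a cycle with one vertex for each edge of the boundary walk, join that vertex to both ends of the edge, and triangulate the new cycle in a zigzag. The resulting triangulation $\Gamma$ has maximum degree at most $9$.

Suppose that no face meets three parts. This remains true after splitting each part into its components. Since the parts are now connected, the cycle space of $\Gamma$ maps onto that of the quotient. It is generated by the faces, and each face maps to zero. So the quotient is a tree, contrary to Theorem~\ref{thm:two}.
\end{proof}

\begin{lem}\label{lem:mix}
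For every $\delta\in(0,1)$ there is an integer $q$ with the following property. Every sufficiently large finite set $\Omega$ has permutations $\pi_{d,k}$, for $d\in[q]$ and $k\in[3]$, with $\pi_{d,1}$ the identity, such that for all $X_1,X_2,X_3\subseteq\Omega$ of size at least $\delta|\Omega|$, some $d$ satisfies $|\bigcap_k\pi_{d,k}(X_k)|\ge\delta^3|\Omega|/4$.
\end{lem}

\begin{proof}
Put $m:=|\Omega|$, and choose the $\pi_{d,2}$ and $\pi_{d,3}$ independently and uniformly. Fix $X_1,X_2,X_3$ and $d$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, $|X_1\cap\pi_{d,2}(X_2)|<\delta^2m/2$ with probability at most $\exp(-\delta^4m/2)$. If this does not happen, the triple intersection is smaller than $\delta^3m/4$ with probability at most $\exp(-\delta^6m/8)$. So for large $m$, each $d$ fails with probability at most $\exp(-\delta^6m/16)$. With $q:=\lceil48/\delta^6\rceil$, all $d$ fail with probability at most $\exp(-3m)<8^{-m}$. Take a union bound over the sets.
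\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Put $s:=t-1$, $\delta:=1/(t+1)$ and $\gamma_j:=(\delta^3/4)(\delta/2)^j$. Let $b$ be a large integer, and put $m:=b^s$ and $c:=\lfloor\gamma_sbm/(8(s+2))\rfloor$. We construct a string graph $G$ with maximum degree $O_t(b^s)$ that has no $(t,c)$-partition. Since $c=\Omega_t(b^{s+1})$, the theorem follows by taking $b$ as large as $\Delta$ allows.

Take $\Gamma$ from Lemma~\ref{lem:triple}, and apply Lemma~\ref{lem:mix} to the set of words $\Omega:=[b]^s$. For a word $y$, let $y|_i$ be its prefix of length $i$. Start with the vertex--face incidence graph of $\Gamma$. For each face $f$ and each $d\in[q]$, attach a complete $b$-ary tree $T_{f,d}$ of height $s$ with root $f$, whose nodes are named by the words of length at most $s$. The resulting graph $X$ is planar. Number the vertices of each face $1,2,3$. Let $G$ be the intersection graph of the following regions in $X$.
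\begin{itemize}
\item For $u\in V(\Gamma)$ and $w\in\Omega$, the region $(u,w)$ contains $u$. For each face $f$ whose $k$th vertex is $u$, and each $d$, it also contains the path in $T_{f,d}$ from the root to the leaf $\pi_{d,k}(w)$.
\item For each $f$, $d$, $j\in[s]$ and $y\in[b]^{s+j}$, the region $(f,d,y)$ is the path $y|_j,y|_{j+1},\dots,y|_s$ in $T_{f,d}$.
\end{itemize}
Each region has $O_t(1)$ vertices, and each vertex of $X$ lies in at most $(s+3)m$ regions. So $G$ is a string graph in the plane with maximum degree $O_t(m)$.

Suppose that $G$ has a $(t,c)$-partition. Every clique of $G$ meets at most $t+1$ parts. So for each $u\in V(\Gamma)$, some part $A_u$ contains at least $\delta m$ of the regions $(u,w)$. Choosing one such region for each $u$ gives a copy of $\Gamma$ in $G$. By Lemma~\ref{lem:triple}, some face $f=u_1u_2u_3$ has $A_{u_1},A_{u_2},A_{u_3}$ distinct. By Lemma~\ref{lem:mix}, there are $d\in[q]$ and $W_0\subseteq\Omega$ with $|W_0|\ge\gamma_0m$ such that each leaf of $T_{f,d}$ in $W_0$ lies in a region from each of these three parts.

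For $j=1,\dots,s$, we find a set $W_j\subseteq W_{j-1}\times[b]$ of at least $\gamma_jm$ words with a common prefix of length $j$, such that the regions $(f,d,y)$ with $y\in W_j$ all lie in one part that was not chosen before.

Suppose that $W_{j-1}$ is given. There are at least $\gamma_{j-1}bm$ regions $(f,d,y)$ with $y\in W_{j-1}\times[b]$. Each has a neighbour in the clique $\{(u_1,w):w\in\Omega\}$, so together they occupy at most four layers. The at most $s+2$ parts chosen so far thus contain at most $4c(s+2)\le\gamma_{j-1}bm/2$ of them. Among the remaining words, at least $\gamma_{j-1}m/2$ have the same $j$th letter, and hence the same prefix of length $j$. Their regions form a clique, so at least $\gamma_jm$ of them lie in one part. This defines $W_j$.

Take $y\in W_s$. The leaf $y|_s$ of $T_{f,d}$ lies in regions from all $s+3=t+2$ chosen parts. So the quotient contains $K_{t+2}$, a contradiction.
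\end{proof}

\section{Conclusion}

For string graphs with maximum degree $\Delta$ in Euler genus $g$, the maximum row treewidth is $\Theta((g+1)\Delta)$. The least treewidth of $H$ in a product structure theorem of the form $H\boxtimes P\boxtimes K_c$ is exactly $3$.

We have not determined the optimal $c$ for a fixed $t\ge3$. The term $g\Delta$ in Theorem~\ref{thm:tradeoff} is needed, since Theorem~\ref{thm:rtw} is tight, but the exponent of $\Delta$ is only known to lie between $1+\frac1{t-1}$ and $1+\frac1{t-2}$. For $t=3$ in the plane, is $c=O(\Delta^{3/2})$ possible? Our proofs never redraw the curves, so they also leave open Karol's conjecture~\cite{Karol} that string graphs on surfaces have localised representations.

\end{document}
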